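\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,titlesec}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\triangle)^s}
\newcommand{\ou}{\overline{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheoremstyle{res}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{.5em}
  {\thmname{#1}\thmnumber{ #2}\thmnote{: #3}}
\theoremstyle{res}
\newtheorem{theo}{theorem}[section]
\newtheorem{prop}[theo]{proposition}
\newtheorem{lem}[theo]{lemma}
\newtheorem{cor}[theo]{corollary}
\newtheorem{rmk}[theo]{remark}
\newtheorem{ex}[theo]{example}
\numberwithin{equation}{section}
\titleformat{\section}{\centering\Large\scshape}{\thesection}{.6em}{}

\title{\bfseries Large solutions for the fractional Laplacian\\
via two elementary barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

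\begin{document}
\maketitle

\paragraph{Abstract.} {\it We give a short proof of Abatangelo's existence
theorem for solutions of $\Ds u+f(u)=0$ that blow up faster than
$\dist(\cdot,\partial\Omega)^{s-1}$ at the boundary of a bounded domain $\Omega$.
Two explicit barriers take the place of Green and Martin kernels, singular traces
and weak $L^1$ solutions. The theorem, as printed, is false for some borderline
nonlinearities. We prove it under the hypothesis that its original proof uses
tacitly, and we show that this hypothesis cannot be dropped. Existence alone
is obtained with $\int^\infty f^{-1/(1+2s)}<\infty$ as the only lower growth
condition on $f$. This condition is also sharp.}

\medskip
\noindent{\it Key words:} fractional Laplacian, large solutions,
Keller--Osserman condition, barriers.

\section{introduction}

A solution of $\triangle u=f(u)$ in a bounded domain $\Omega\subset\R^N$ is
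called {\it large} if it diverges at $\partial\Omega$. Keller \cite{K} and
Osserman \cite{O} showed that, for nondecreasing $f$, such solutions exist
precisely when $F^{-1/2}$ is integrable at infinity, where $F(t)=\int_0^tf$.
For the fractional Laplacian
\[
\Ds u(x)=C_{N,s}\,PV\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\qquad s\in(0,1),
\]
even harmonic functions may diverge like $\delta^{s-1}$, with
$\delta=\dist(\cdot,\partial\Omega)$. The corresponding problem is therefore
\begin{equation}\label{P}
\left\{\begin{aligned}
\Ds u&=-f(u) &&\text{in }\Omega,\\
u&=0 &&\text{in }\R^N\setminus\Omega,\\
\delta^{1-s}u&=+\infty &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where the last condition is a limit from inside $\Omega$.

\paragraph{Earlier work.} Blow-up solutions for $f(t)=t^p$ were constructed by
Felmer and Quaas \cite{FQ}, by Chen, Felmer and Quaas \cite{CFQ} and, in a ball,
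by Ben Chrouda and Ben Fredj \cite{BB}. The result for general $f$ is
Theorem~1.21 of Abatangelo's thesis \cite{A}, which also appears in \cite{A2}.
It is the subject of this note, together with its companion for nonzero exterior
data, \cite[Theorem 1.23]{A}. We do not treat the spectral operator studied in
Part II of \cite{A}. Chowdhury, Vondra\v cek and Wagner \cite{CVW} extended the
result to subordinate Laplacians. They noticed a gap in the original argument,
and closed it by adding hypothesis \eqref{H} below.

\subsection{Hypotheses and main results}

Throughout the paper:
\begin{itemize}
\item $\Omega\subset\R^N$ is a bounded domain of class $C^2$;
\item $f:\R\to\R$ is nondecreasing and locally Lipschitz, with $f(0)=0$ and
$f>0$ on $(0,\infty)$.
\end{itemize}
Our growth conditions, one from below and one from above, are
\begin{gather}
\int_1^\infty f(t)^{-1/(1+2s)}\,dt<\infty, \tag{KO}\label{KO}\\
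\int_1^\infty f(t)\,t^{-2/(1-s)}\,dt<\infty. \tag{E}\label{E}
\end{gather}
When \eqref{KO} holds we set $\theta(0)=+\infty$ and
\[
\theta(\lambda)=f(\lambda)^{-1/(1+2s)}
\left(\int_\lambda^\infty f(t)^{-1/(1+2s)}\,dt\right)^{1/(2s)},
\qquad\lambda>0.
\]

\begin{theo}\label{main}
Assume \eqref{KO}. Let $0\le g\in L^1(\R^N\setminus\Omega)$ satisfy
$\theta(g)\ge c_0\delta$ near $\partial\Omega$ for some $c_0>0$. Then there is a
nonnegative $u\in L^1(\R^N)$ solving
\begin{equation}\label{Pg}
\Ds u=-f(u)\ \text{ in }\Omega,\qquad u=g\ \text{ in }\R^N\setminus\Omega,
\end{equation}
with $\theta(u)\ge c\,\delta$ in $\Omega$. If \eqref{E} holds as well, then
$\delta^{1-s}u\to+\infty$ at $\partial\Omega$. In particular, the choice $g=0$
then gives a solution of \eqref{P}.
\end{theo}

The statements in \cite{A} concern $f\in C^1$ such that, for some $0<m<M$,
\begin{equation}\label{T}
1+m\le\frac{tf'(t)}{f(t)}\le1+M,\qquad t>0, \tag{T}
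\end{equation}
and they are phrased in terms of $\phi(\lambda)=\int_\lambda^\infty F^{-1/2}$.
Theorem 1.21 there asserts that \eqref{T}, \eqref{E} and
\begin{equation}\label{L}
\int_1^\infty\phi(t)^{1/s}\,dt<\infty \tag{L}
\end{equation}
yield a solution $u\in L^1(\Omega)$ of \eqref{P} with $\phi(u)\ge c\,\delta^s$ near
$\partial\Omega$. {\it In this form the assertion is false}, see
Example~\ref{crit}. The third step in the proof of \cite[Proposition 4.2]{A}
uses the bound $\int_0^r\phi^{-1}(t^s)\,dt\le Cr\,\phi^{-1}(r^s)$, which amounts to
\begin{equation}\label{H}
\int_\lambda^\infty\phi(t)^{1/s}\,dt\le C\lambda\,\phi(\lambda)^{1/s},
\qquad\lambda\ge1, \tag{H}
\end{equation}
and does not follow from \eqref{L}; this is the gap found in
\cite[Section 3]{CVW}. With \eqref{H} in place of \eqref{L}, we recover both
theorems with their full conclusions.

\begin{cor}\label{coro}
Assume \eqref{T} and \eqref{H}.
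\begin{itemize}
\item[i)] If \eqref{E} holds, then \eqref{P} has a solution.
\item[ii)] If $0\le g\in L^1(\R^N\setminus\Omega)$ and $\phi(g)\ge\delta^s$ near
$\partial\Omega$, then \eqref{Pg} has a solution.
\end{itemize}
In both cases $u\in L^1(\Omega)$ and $\phi(u)\ge c\,\delta^s$ in $\Omega$.
\end{cor}

The last result shows that the correction is forced. It plays no part in the
proofs of the first two.

\begin{theo}\label{sharp}
Assume \eqref{T} and $\limsup_{t\to\infty}tf'(t)/f(t)<\frac{1+s}{1-s}$. If
\eqref{P} has a solution $u$, then \eqref{KO} holds and $\theta(u)\le C\delta$
near $\partial\Omega$. If moreover $\phi(u)\ge c\,\delta^s$ near
$\partial\Omega$, then \eqref{H} holds.
\end{theo}

\begin{rmk}\rm
Under \eqref{T} one has
$\eqref{H}\Rightarrow\eqref{KO}\Rightarrow\eqref{L}$, by Lemma~\ref{profile} and
\eqref{phi} below. Moreover \eqref{H} holds whenever
$\liminf_{t\to\infty}tf'/f>1+2s$. So, unless $tf'/f$ oscillates across the whole
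interval $(1+2s,\frac{1+s}{1-s})$, Corollary~\ref{coro} covers exactly those $f$
for which \cite[Theorem 1.21]{A} is true. For such oscillating $f$ we do not claim
that \eqref{H} is necessary. Theorem~\ref{main} also dispenses with \eqref{T}, as
was conjectured to be possible in \cite{A2}.
\end{rmk}

\subsection{The method}

The proofs in \cite{A,A2,CVW} obtain $u$ as a limit of solutions with finite
singular trace. These rest on sharp estimates for the Green and Martin kernels
and on a theory of weak solutions with boundary data. The limit is then bounded
by the supersolution $\phi^{-1}(\delta^s)$, whose fractional Laplacian is estimated
region by region in boundary charts.

We replace each half by a direct construction. The supersolution is a
superposition of cut-off functions of the strips $\{\delta<t\}$, so that only one
cut-off has to be estimated, and no derivative of the profile is taken. The
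subsolutions are convex functions of $\delta^{s-1}$, and the mass condition
that defines them is \eqref{E}. Between these barriers one only solves Dirichlet
problems with bounded right-hand side.

Several ingredients are borrowed. The inequality behind Proposition~\ref{sub} is
that of C\'ordoba and C\'ordoba \cite{CC}, in which we keep the remainder coming
from outside $\Omega$. Comparing a power of the distance with the same power of
its tangent affine function, as in Lemma~\ref{almost}, is a device of Ros-Oton and
Serra \cite{RS2}; finer estimates for the exponent $s-1$ are due to Ros-Oton and
Weidner \cite{RW}. Exhausting $\Omega$ from inside is classical. It is used, along
with a strip estimate close to the one in Lemma~\ref{cut}, in \cite{MP} for mixed
local--nonlocal operators.

\subsection*{Notations}
\begin{itemize}
\item $c,C$ are positive constants that may change from line to line, and
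$X\asymp Y$ means $cY\le X\le CY$.
\item $L^1_s=L^1(\R^N,(1+|x|)^{-N-2s}dx)$.
\item A function is {\it admissible} in an open set $D$ if it lies in $L^1_s$ and
is of class $C^{2s+\eps}$, for some $\eps>0$, near each point of $D$. Solutions
are admissible and satisfy the equation pointwise.
\end{itemize}

\section{preliminaries}

We quote three standard facts on the linear operator.
\begin{itemize}
\item[(F1)] If $D$ is a bounded $C^2$ domain and $w\in L^\infty(D)$, the weak
solution $z=G_Dw$ of $\Ds z=w$ in $D$, $z=0$ outside $D$, satisfies
$\|z\|_{C^s(\R^N)}\le C\|w\|_{L^\infty(D)}$ \cite[Proposition 1.1]{RS}.
\item[(F2)] Let $\beta\in(0,s)$ with $2s+\beta\notin\N$, and let $z\in L^1_s$
solve $\Ds z=w$ in the sense of distributions in a ball $B_{2r}$. Set
$X=\|z\|_{L^\infty(B_{2r})}+\|z\|_{L^1_s}$. Then
\[
\|z\|_{C^\beta(B_r)}\le C\big(X+\|w\|_{L^\infty(B_{2r})}\big),\qquad
\|z\|_{C^{2s+\beta}(B_r)}\le C\big(X+\|w\|_{C^\beta(B_{2r})}\big),
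\]
see \cite[Propositions 2.8 and 2.9]{S} and, for the local form,
\cite[Section 2.4]{FR}.
\item[(F3)] The function $(t^+)^s$ is $s$-harmonic on $(0,\infty)$
\cite[Proposition 3.1]{RS}. Hence so is its derivative $s\,t^{s-1}\mathbf 1_{t>0}$.
\end{itemize}
Put $R=\diam\Omega$. Since $\partial\Omega$ is locally a Lipschitz graph,
\begin{align}
|\{\delta<t\}\cap B_r(x)|&\le Ct\,r^{N-1}
&&\text{for }x\in\R^N,\ t,r>0,\label{G1}\\
|\Omega\cap\{\delta<t\}\cap B_r(\xi)|&\ge ct\,r^{N-1}
&&\text{for }\xi\in\partial\Omega,\ 0<t\le r\le R,\label{G2}\\
\kappa(x):=C_{N,s}\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+2s}}
&\ge c\,\delta(x)^{-2s} &&\text{for }x\in\Omega.\label{G3}
\end{align}
Tails will be estimated by Fubini's theorem: for $w\ge0$,
\begin{equation}\label{tail}
\int_{|y-x|>r_0}\frac{w(y)\,dy}{|x-y|^{N+2s}}
\le(N+2s)\int_{r_0}^\infty\Big(\int_{B_r(x)}w\Big)\frac{dr}{r^{N+2s+1}}.
\end{equation}

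\begin{lem}[comparison]\label{comp}
Let $v,w$ be admissible in a bounded open set $D$, with $v\le w$ outside $D$ and
$\limsup_{D\ni x\to\partial D}(v-w)\le0$. If $\Ds v+f(v)\le\Ds w+f(w)$ on
$\{v>w\}$, then $v\le w$.
\end{lem}
\begin{proof}
Otherwise $v-w$ has a positive global maximum at a point of $D$. There
$\Ds(v-w)>0$ and $f(v)\ge f(w)$, a contradiction.
\end{proof}

The next lemma explains the choice of $\theta$: up to a constant, it is the
smallest solution of \eqref{ineq}.

\begin{lem}\label{profile}
\begin{itemize}
\item[i)] Under \eqref{KO}, $\theta$ is a decreasing bijection of $(0,\infty)$
onto itself, and
\begin{equation}\label{theta}
\int_\lambda^\infty\theta=\frac{2s}{1+2s}\,f(\lambda)\,\theta(\lambda)^{1+2s},
\qquad\theta(\lambda)^{2s}\ge\frac{\lambda}{f(2\lambda)}.
\end{equation}
\item[ii)] Let $\lambda_0>0$. If a positive nonincreasing function $d$ satisfies
\begin{equation}\label{ineq}
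\int_\lambda^\infty d\le Cf(\lambda)\,d(\lambda)^{1+2s},\qquad\lambda\ge\lambda_0,
\end{equation}
then \eqref{KO} holds and $d\ge c\,\theta$ on $[\lambda_0,\infty)$.
\end{itemize}
\end{lem}
\begin{proof}
Write $I(\lambda)=\int_\lambda^\infty f^{-1/(1+2s)}$. Then i) follows from
$\theta=-I'I^{1/(2s)}$ and $I(\lambda)\ge\lambda f(2\lambda)^{-1/(1+2s)}$.
For ii), let $n(\lambda)=\int_\lambda^\infty d$. By \eqref{ineq},
$-n'=d\ge c\,(n/f)^{1/(1+2s)}$ a.e., that is,
$-(n^{2s/(1+2s)})'\ge cf^{-1/(1+2s)}$. Integrating, $n^{2s/(1+2s)}\ge cI$.
So $I$ is finite and $d\ge c\,(n/f)^{1/(1+2s)}\ge c\,\theta$.
\end{proof}

Finally, \eqref{T} gives $\tau^{1+m}f(t)\le f(\tau t)\le\tau^{1+M}f(t)$ for
$\tau\ge1$. Thus $F(t)\asymp tf(t)$ and
\begin{equation}\label{phi}
\phi(\lambda)^2\asymp\lambda/f(\lambda),\qquad\lambda>0.
\end{equation}
Consequently, under \eqref{T}, {\it hypothesis \eqref{H} is inequality \eqref{ineq}
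for $d=\phi^{1/s}$}.

\section{construction of a supersolution}

For $t>0$, let $\chi_t$ be the convolution of the characteristic function of
$\{x\in\R^N:\delta(x)<2t\}$ with the standard mollifier of radius $t$. Then
$0\le\chi_t\le1$ and $|D^2\chi_t|\le Ct^{-2}$, while $\chi_t=1$ on
$\{\delta\le t\}$ and $\chi_t=0$ on $\{\delta\ge3t\}$.

\begin{lem}\label{cut}
There is $C_0=C_0(N,s,\Omega)$ such that
$-\Ds\chi_t\le C_0\,t\,\delta^{-1-2s}\,\mathbf 1_{\{t<\delta\}}$ in $\Omega$.
\end{lem}
\begin{proof}
If $\delta(x)\le t$, then $x$ is a maximum point of $\chi_t$. If
$t<\delta(x)\le6t$, use $|\Ds\chi_t|\le Ct^{-2s}$, which follows from the bounds on
$\chi_t$ and $D^2\chi_t$. If $\delta(x)>6t$, then $\chi_t$ vanishes on
$B_{\delta(x)/2}(x)$, and \eqref{tail} and \eqref{G1} give
\[
-\Ds\chi_t(x)\le C\int_{\delta(x)/2}^\infty\frac{t\,r^{N-1}}{r^{N+2s+1}}\,dr
=Ct\,\delta(x)^{-1-2s}.\qedhere
\]
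\end{proof}

\begin{prop}\label{super}
Let $f$ satisfy \eqref{KO} and let $g$ be as in Theorem~\ref{main}. There is a
nonnegative $\ou\in L^1(\R^N)\cap C^\infty(\Omega)$, equal to $g$ outside $\Omega$,
such that $\Ds\ou\ge-f(\ou)$ and $\theta(\ou)\asymp\delta$ in $\Omega$.
\end{prop}
\begin{proof}
For a large parameter $A\ge R/\theta(1)$, define
\[
W(x)=1+\int_1^\infty\chi_{A\theta(\lambda)}(x)\,d\lambda,\qquad
x\in\R^N\setminus\partial\Omega.
\]
Near each such $x$ only a bounded range of $\lambda$ contributes, so $W$ is smooth
there. Also $W-1\in L^1(\R^N)$, by \eqref{G1} and the integrability of $\theta$ at
infinity. The integrand equals $1$ when $A\theta(\lambda)\ge\delta(x)$ and $0$ when
$3A\theta(\lambda)\le\delta(x)$, whence
\begin{equation}\label{Wbound}
\theta^{-1}\Big(\frac{\delta}{A}\Big)\le W\le\theta^{-1}\Big(\frac{\delta}{3A}\Big)
\qquad\text{on }\{0<\delta\le R\}.
\end{equation}
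Let $x\in\Omega$ and $\lambda_x=\theta^{-1}(\delta(x)/A)$. We integrate
Lemma~\ref{cut} in $\lambda$. The exchange with $\Ds$ is justified by uniform $C^2$
bounds for bounded $\lambda$, and by Tonelli's theorem for large $\lambda$. Using
\eqref{theta} and then \eqref{Wbound},
\[
-\Ds W(x)\le\frac{C_0A}{\delta(x)^{1+2s}}\int_{\lambda_x}^\infty\theta
\le C_0A^{-2s}f(\lambda_x)\le C_0A^{-2s}f(W(x)).
\]

Set $\ou=W$ in $\Omega$ and $\ou=g$ elsewhere. If $A\ge1/c_0$, then \eqref{Wbound}
gives $g\le W$ in an outer strip $\{0<\delta<\eps\}$, with $\eps$ independent of
$A$. Therefore
\[
-\Ds\ou\le C_0A^{-2s}f(W)+C_{N,s}\,\eps^{-N-2s}\|g\|_{L^1}\qquad\text{in }\Omega.
\]
As $A\to\infty$ we have $\inf_\Omega W\ge\theta^{-1}(R/A)\to\infty$, and $f$ is
unbounded by \eqref{KO}. So the right-hand side is at most $f(W)$ for $A$ large.
\end{proof}

\section{construction of subsolutions}

The signed distance is $C^2$ near $\partial\Omega$ \cite[Lemma 14.16]{GT}.
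Truncating it, we get $\rho\in C^2(\R^N)$ with bounded second derivatives, positive
exactly in $\Omega$, and equal to $\delta$ in an inner strip along
$\partial\Omega$. Define
\[
h=\rho^{s-1}\ \text{ in }\Omega,\qquad h=0\ \text{ in }\R^N\setminus\Omega.
\]

\begin{lem}\label{almost}
$\Ds h\le C/\delta$ in $\Omega$, near $\partial\Omega$.
\end{lem}
\begin{proof}
Fix $x$ in the strip and let $\ell(y)=\delta(x)+\nabla\delta(x)\cdot(y-x)$. Then
$|\nabla\ell|=1$ and $|\rho(y)-\ell(y)|\le K|y-x|^2$, with $K$ independent of $x$.
By (F3), $\tilde h=\ell^{s-1}\mathbf 1_{\{\ell>0\}}$ is $s$-harmonic at $x$. Since
$\tilde h(x)=h(x)$,
\[
\Ds h(x)\le C_{N,s}\int_{\R^N}\frac{w(y)\,dy}{|x-y|^{N+2s}},
\qquad w=(\tilde h-h)^+.
\]
Now $w=0$ on $\{\ell\le0\}$, and
\[
w(y)\le\min\big\{\ell(y)^{s-1},\,K|y-x|^2\ell(y)^{s-2}\big\}
\qquad\text{on }\{\ell>0\}.
\]
This is trivial if $\ell(y)\le K|y-x|^2$. Otherwise $\rho(y)>0$, and it follows
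from the convexity of $t^{s-1}$. On $B_{\delta(x)/2}(x)$ we have
$\ell\ge\delta(x)/2$, so this ball contributes at most $C\delta(x)^{-s}$. For every
$r>0$,
\[
\int_{B_r(x)}w\le Cr^{N-1}\int_0^\infty\min\{t^{s-1},Kr^2t^{s-2}\}\,dt
=Cr^{N-1+2s}.
\]
By \eqref{tail}, the rest of $\R^N$ contributes at most
$C\int_{\delta(x)/2}^\infty r^{-2}dr=C/\delta(x)$.
\end{proof}

Put $a=1/(1-s)$, so that $h^a=1/\delta$ near $\partial\Omega$. By
Lemma~\ref{almost} and \eqref{G3}, there is $T_0>0$ such that
\begin{equation}\label{hk}
\Ds h\le Ch^a\quad\text{and}\quad\kappa\ge c\,h^{2a-2}
\qquad\text{on }\{h>T_0\}.
\end{equation}

\begin{prop}\label{sub}
There is $B=B(N,s,\Omega)>0$ with the following property. Suppose that $k>0$ and
$T\ge T_0$ satisfy
\begin{equation}\label{mass}
\int_T^\infty\mu(\tau)\,d\tau\le k,\qquad\text{where }\
\mu(\tau)=B\,\frac{f(4k\tau)+k\tau^a}{\tau^{2a}}.
\end{equation}
Then there is a function $v$, admissible in $\Omega$ and negative outside $\Omega$,
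such that
\[
k(h-4T)\le v\le2kh,\qquad\Ds v\le-f(v)\ \text{ on }\{v>0\}.
\]
\end{prop}
\begin{proof}
Take $v=\Phi(h)$, where
\[
\Phi(t)=k(t-4T)+\int_T^\infty(t-\tau)^+\mu(\tau)\,d\tau,\qquad t\ge0.
\]
This function is convex and locally $C^{1,1}$, with $0<\Phi'\le2k$ and
$k(t-4T)\le\Phi(t)\le2k(t-2T)$. So only the differential inequality needs a proof.

Let $v(x)>0$, so that $t:=h(x)>2T$. By convexity,
\[
v(x)-v(y)\le\Phi'(t)\,\big(h(x)-h(y)\big),\qquad y\in\R^N.
\]
For $y\notin\Omega$ we have $h(y)=0$, and the two sides differ by
\[
\Phi(0)-\Phi(t)+t\Phi'(t)=\int_T^t\tau\mu(\tau)\,d\tau
\ge\int_{t/2}^t\tau\mu(\tau)\,d\tau\ge cB\,\big(f(2kt)+kt^a\big)\,t^{2-2a}.
\]
Integrating in $y$ against the kernel and using \eqref{hk}, we obtain
\[
\Ds v(x)\le\Phi'(t)\,\Ds h(x)-\kappa(x)\int_T^t\tau\mu(\tau)\,d\tau
\le Ckt^a-cB\,\big(f(2kt)+kt^a\big).
\]
Here $c,C$ depend only on $N,s,\Omega$. For $B$ large, the right-hand side is at
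most $-f(2kt)\le-f(v(x))$.
\end{proof}

\section{existence}

\subsection{Proof of Theorem \ref{main}}

Let $\ou$ be given by Proposition~\ref{super}. For large $j$, the set
$D_j=\{x\in\Omega:\delta(x)>1/j\}$ is a $C^2$ domain.

\paragraph{\it Step 1: approximate solutions.}
Let $f_j(t)=f(\min\{t^+,\max_{\overline{D_j}}\ou\})$, a bounded, Lipschitz,
nondecreasing function. By (F1), the map
\[
z\longmapsto G_{D_j}\big[-\Ds\ou-f_j(\ou+z)\big]
\]
is continuous from $C(\overline{D_j})$ into a compact subset of that space. By
Schauder's theorem it has a fixed point $z\in C^s(\R^N)$, vanishing outside $D_j$,
and $z$ is admissible in $D_j$ by (F2). Then $u_j=\ou+z$ solves
$\Ds u_j=-f_j(u_j)$ in $D_j$. Lemma~\ref{comp}, applied with $f_j$, gives
$0\le u_j\le\ou$. Hence
\[
\Ds u_j=-f(u_j)\ \text{ in }D_j,\qquad u_j=\ou\ \text{ in }\R^N\setminus D_j.
\]

\paragraph{\it Step 2: passage to the limit.}
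Since $0\le u_j\le\ou$, the two estimates in (F2), applied in turn, bound $u_j$ in
$C^{2s+\beta}$ on each compact subset of $\Omega$, for large $j$. A subsequence
converges to some $u$ in $C^{2s+\eps}_{loc}(\Omega)$, for some $\eps>0$, and in
$L^1(\R^N)$ by dominated convergence. So $\Ds u_j\to\Ds u$ pointwise in $\Omega$,
and $u$ solves \eqref{Pg}. Moreover $0\le u\le\ou$, which gives
$\theta(u)\ge\theta(\ou)\ge c\,\delta$.

\paragraph{\it Step 3: blow-up.}
Assume \eqref{E}. Since $f$ is nondecreasing,
\[
f(t)\,t^{1-2a}\le C\int_t^\infty f(\tau)\,\tau^{-2a}\,d\tau\longrightarrow0
\qquad\text{as }t\to\infty.
\]
We know that $\ou\to\infty$ at $\partial\Omega$, and
$\delta^{2s}\ge c\,\ou/f(2\ou)$ by \eqref{theta}. As $2a-1=\frac{1+s}{1-s}$,
\[
\delta^{1-s}\,\ou\ge c\left(\frac{\ou^{\,2a-1}}{f(2\ou)}\right)^{\frac{1-s}{2s}}
\longrightarrow+\infty\qquad\text{at }\partial\Omega.
\]
Fix any $k>0$. By \eqref{E} and $a>1$, condition \eqref{mass} holds for $T$ large;
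let $v$ be the corresponding subsolution. Since $v\le2kh$, we have $v\le\ou=u_j$
outside $D_j$ for all large $j$. Lemma~\ref{comp} gives $v\le u_j$, and so
$u\ge v\ge k(h-4T)$. Thus $\liminf_{x\to\partial\Omega}\delta^{1-s}u\ge k$, and $k$
is arbitrary.\qed

\subsection{Proof of Corollary \ref{coro}}

By \eqref{H}, Lemma~\ref{profile} applies to $d=\phi^{1/s}$. So \eqref{KO} holds and
$\theta\le C\phi^{1/s}$ on $[1,\infty)$. By \eqref{theta} and \eqref{phi}, also
$\theta\ge c\,\phi^{1/s}$ on $(0,\infty)$. Hence Theorem~\ref{main} applies both to
$g=0$ and to the datum in ii). The solution it provides satisfies
$\phi(u)\ge c\,\theta(u)^s\ge c\,\delta^s$ where $u\ge1$, and
$\phi(u)\ge\phi(1)\ge c\,\delta^s$ in the rest of $\Omega$.\qed

\section{comments on hypotheses {\rm(KO)} and {\rm(H)}}

This section contains the proof of Theorem~\ref{sharp}. Let $u$ solve \eqref{P};
then $u\ge0$ by Lemma~\ref{comp}. For large $\lambda$ the set
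$\{x\in\Omega:u(x)\le\lambda\}$ is compact and nonempty, and we define
\[
d(\lambda)=\min\{\delta(x):x\in\Omega,\ u(x)\le\lambda\}.
\]
The function $d$ is positive and nonincreasing, it tends to $0$ at infinity, and
$u>\lambda$ on $\Omega\cap\{\delta<d(\lambda)\}$. We show that it satisfies
\eqref{ineq}.

\paragraph{\it Step 1: a first lower bound.}
We claim that, for large $\lambda$,
\begin{equation}\label{first}
d(\lambda)^{2s}\ge c\,\lambda/f(\lambda).
\end{equation}
By assumption there is $q<2a-1$ such that $f(t)t^{-q}$ is eventually
nonincreasing. Define $T$ and $k$ by $T^{2a-2}=\Lambda f(\lambda)/\lambda$ and
$k=\lambda/T$, where $\Lambda$ is a large constant. By \eqref{T}, $T\to\infty$ as
$\lambda\to\infty$. For $\tau\ge T$ we have $f(4k\tau)\le f(\lambda)(4\tau/T)^q$, so
\[
\int_T^\infty\mu\le Cf(\lambda)\,T^{1-2a}+CkT^{1-a}
=Ck\,\big(\Lambda^{-1}+T^{1-a}\big).
\]
Thus \eqref{mass} holds if we fix $\Lambda$ large and then take $\lambda$ large.
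The subsolution $v\le2kh$ lies below $u$ near $\partial\Omega$, hence everywhere by
Lemma~\ref{comp}. Therefore $u\ge k(h-4T)>\lambda$ on $\{h>5T\}$. This means
$d(\lambda)\ge(5T)^{-a}$, which is \eqref{first}.

\paragraph{\it Step 2: touching from below.}
Write $r=d(\lambda)$. Pick $x_0\in\Omega$ with $\delta(x_0)=r$ and
$u(x_0)\le\lambda$, and $\xi\in\partial\Omega$ with $|\xi-x_0|=r$. Let
$\eta\in C_c^\infty(B_{r/2}(x_0))$ satisfy $0\le\eta\le1=\eta(x_0)$ and
$|\Ds\eta|\le Cr^{-2s}$. The function $z=u-2\lambda\eta$ is nonnegative outside
$B_{r/2}(x_0)$, and $z(x_0)\le-\lambda$. So it has a global minimum at some
$x_1\in B_{r/2}(x_0)$, with $z(x_1)\le-\lambda$. It follows that
\[
u(x_1)\le\lambda,\qquad z-z(x_1)\ge(u-\lambda)^+\ \text{ in }\R^N.
\]
On the one hand, by the equation and \eqref{first},
\[
-\Ds z(x_1)\le f(\lambda)+C\lambda r^{-2s}\le Cf(\lambda).
\]
On the other hand $B_r(\xi)\subset B_{3r}(x_1)$, so that, by \eqref{G2},
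\[
-\Ds z(x_1)\ge\frac{c}{r^{N+2s}}\int_{B_r(\xi)}(u-\lambda)^+
=\frac{c}{r^{N+2s}}\int_\lambda^\infty|\{u>\sigma\}\cap B_r(\xi)|\,d\sigma
\ge\frac{c}{r^{1+2s}}\int_\lambda^\infty d(\sigma)\,d\sigma.
\]
These two estimates give \eqref{ineq} for large $\lambda$.

\paragraph{\it Conclusion.}
By Lemma~\ref{profile}, \eqref{KO} holds and
$c\,\theta(u(x))\le d(u(x))\le\delta(x)$ near $\partial\Omega$. Suppose now that
$\phi(u)\ge c\,\delta^s$ near $\partial\Omega$. For large $\lambda$, at the points
of $\Omega$ with $\delta<d(\lambda)$ we have
$c\,\delta^s\le\phi(u)\le\phi(\lambda)$. Hence $d\le C\phi^{1/s}$. The reverse
inequality follows from \eqref{first} and \eqref{phi}. So $\phi^{1/s}$ satisfies
\eqref{ineq} for large $\lambda$, and thus for all $\lambda\ge1$. This is
\eqref{H}.\qed

\section{examples}

In both examples $f$ is extended to $\R$ as an odd function.

\begin{ex}[powers]\rm
Let $f(t)=t^p$ with $1<p<\frac{1+s}{1-s}$. Each of \eqref{L}, \eqref{KO} and
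\eqref{H} is equivalent to $p>1+2s$. So \eqref{P} is solvable if and only if
$p>1+2s$. In that case $\theta(\lambda)=c\,\lambda^{-(p-1)/(2s)}$, and the solution
constructed above satisfies $u\asymp\delta^{-2s/(p-1)}$ near $\partial\Omega$.
\hfill$\blacklozenge$
\end{ex}

\begin{ex}[a counterexample to the printed statement]\label{crit}\rm
Let $f(t)=t^{1+2s}\ln^\alpha(1+t)$ with $\alpha>2s$, the lower critical case
considered in \cite[Chapter 4]{A}. Here $tf'/f$ takes values in
$[1+2s,1+2s+\alpha]$ and tends to $1+2s<\frac{1+s}{1-s}$. So \eqref{T} and \eqref{E}
hold, and Theorem~\ref{sharp} applies. For large $\lambda$,
\[
\phi(\lambda)^{1/s}\asymp\frac1{\lambda\,(\ln\lambda)^{\alpha/(2s)}},\qquad
f(\lambda)^{-1/(1+2s)}\asymp\frac1{\lambda\,(\ln\lambda)^{\alpha/(1+2s)}}.
\]
Thus \eqref{L} holds, and all the hypotheses of \cite[Theorem 1.21]{A} are met.
However, \eqref{H} fails, and \eqref{KO} holds only for $\alpha>1+2s$.
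\begin{itemize}
\item If $2s<\alpha\le1+2s$, problem \eqref{P} has no solution.
\item If $\alpha>1+2s$, no solution satisfies $\phi(u)\ge c\,\delta^s$ near
$\partial\Omega$. Theorem~\ref{main} still provides a solution. Since
$\theta(\lambda)\asymp\lambda^{-1}(\ln\lambda)^{-(\alpha-1)/(2s)}$, it satisfies
$u\asymp\delta^{-1}|\ln\delta|^{-(\alpha-1)/(2s)}$ near $\partial\Omega$.
\hfill$\blacklozenge$
\end{itemize}
\end{ex}

\end{document}
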